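\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cp}{\mathbin{\Box}}

\title{A short proof for multi-layered planar firefighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fire spreads along the edges of an infinite graph, while a player tries to enclose it by protecting vertices at a fixed average rate. Deutch, Feldheim and Hod proved that the critical rate on $\Z^2\times[h]$ is $1.5h$ when the layers are square grids, and $3h$ when they are strong grids.

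We give a short, self-contained proof of this theorem, including the player's failure at the critical rate itself. The lower bound for the strong grid is reduced to the square grid with twice as many layers. There we move tokens on the boundary of a growing box, using two moves that preserve a single inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}
In Hartnell's firefighter problem~\cite{Hartnell}, a finite set $B(0)$ of vertices of an infinite graph~$G$ is set on fire. In each turn $t=1,2,\dots$ a player permanently \emph{protects} some vertices that are not burning, after which every unprotected neighbor of a burning vertex catches fire. The fire is \emph{contained} if it stops growing. A play has \emph{rate}~$c$ if, for every~$t$, at most $ct$ vertices are protected during the first $t$ turns. The \emph{critical protection rate} $C(G)$ equals~$c$ if some finite fire cannot be contained at rate~$c$, whereas every finite fire can be contained at each larger rate.

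Let $[h]$ be the path on $\{1,\dots,h\}$, and let $\cp$ and $\boxtimes$ denote the Cartesian and the strong product. The graphs of interest are
\[
G_1=(\Z\cp\Z)\cp[h]\qquad\text{and}\qquad G_2=(\Z\boxtimes\Z)\cp[h].
\]
We give a new proof of the following result.

\begin{thm}[Deutch, Feldheim and Hod~\cite{DFH}]\label{thm:main}
$C(G_q)=\frac32qh$ for all $h\in\N$ and $q\in\{1,2\}$.
\end{thm}

Both bounds are proved in full below. No earlier result is assumed, not even the case $h=1$.

\subsection{Background}
Fogarty~\cite{Fogarty} obtained lower bounds for firefighting on grids by counting the outward neighbors of the burning vertices. Ng and Raff~\cite{NR} and Messinger~\cite{Messinger} gave containment strategies on $\Z\cp\Z$ at rates above~$\frac32$. Feldheim and Hod~\cite{FH} then proved Theorem~\ref{thm:main} for $h=1$. They follow the four sides of a rectangle around the fire, called \emph{fronts}, and show that three of them advance in every turn.

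With several layers, a front may burn in some layers and be extinguished in others. The proof in~\cite{DFH}, which is the only one we know for $h\ge2$, handles this by giving each front a separate position in each layer. These $4h$ positions obey a Lipschitz constraint and advance according to history-dependent thresholds. Periods of slow growth are shown to be compensated later, through an induction that keeps a separate clock for each front.

We retain several ideas from these works. The gain of one vertex per layer in Proposition~\ref{prop:step} is Fogarty's argument. Proposition~\ref{prop:two} adapts \cite[Lemmas~8 and~9]{FH}, as does a similar estimate in~\cite{DFH}. From~\cite{DFH} we take the half-open fronts, the idea of holding back a front that carries little fire, and the idea that spreading between layers pays for lost time. Our upper bound uses a rectangular wall as in \cite[Section~3]{FH}, with a shorter count.

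\subsection{Outline of the proof for the lower bound}
\textbf{One graph instead of two.}
The diagonal edges of $\Z\boxtimes\Z$ form two disjoint square grids, which can be matched by horizontal edges. Thus $G_2$ contains $2h$ interconnected square grids, and it suffices to prove the bound $\frac32n$ for $n$ layers of the square grid.

\textbf{Tokens and potential.}
We use the same rectangle in all layers and place tokens on burning vertices of its boundary. Tokens travel outwards along disjoint rays, and stop for good when they meet a protected vertex. Since the play is fixed in advance, we may look ahead: a token is \emph{free} if it can survive its next $n$ steps. An inequality involving the number of tokens forces three fronts to be \emph{rich} in free tokens.

\textbf{Steps and leaps.}
If every rich front has a burning token in every layer, the rich fronts advance by one and gain $n$ tokens each. Otherwise some rich front misses a layer, and all four fronts leap forward by~$n$. By the pigeonhole principle, each free token of that front passes a column through which a new token can be sent towards the missing layer. Either move gains enough tokens to preserve the inequality, so the rectangle grows forever.

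\subsection{Outline of the paper}
Section~\ref{sec:prelim} introduces fronts and tokens, proves the upper bound, and reduces the lower bound to an induction step. The two moves are analyzed in Section~\ref{sec:growth}, and the induction step is proved in Section~\ref{sec:main}.

\subsection{Discussion}
Looking ahead is what keeps the argument short. A leap is made only when it is certain to pay for itself, so no loss is ever carried forward. For this reason we need no separate positions for the layers, no changing thresholds and no separate clocks. The maximum in the definition~\eqref{eq:mu} of the potential replaces the count, kept in~\cite{DFH}, of vertices passing from one front to another.

The proof also gives slightly more than Theorem~\ref{thm:main}. Both bounds hold, with the same proofs, if $[h]$ is replaced by any connected graph on $h$ vertices. Moreover, the initial fire we use has $48(qh)^3$ vertices, compared with order $h^5$ in~\cite{DFH}.

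\subsection{Open problems}
We do not address the questions about other lattices and continuous fires raised in~\cite{DFH}. The size of the initial fire suggests another question.

\begin{problem}
How does the size of the smallest fire in $G_q$ that cannot be contained at rate $\frac32qh$ grow with~$h$?
\end{problem}

It is $\Omega(h)$ because the degrees are bounded, and $O(h^3)$ by Lemma~\ref{lem:technical} below.

\section{Preliminaries}\label{sec:prelim}
\textbf{Notation and conventions.}
We draw the square grid rotated by $45^\circ$, as the graph
\[
\Lambda=\{(x,y)\in\Z^2: x+y\text{ is even}\}
\]
in which neighbors differ by $(\pm1,\pm1)$. Thus $G_1=\Lambda\cp[h]$.

For the lower bound, $H$ is a connected graph on $n\ge1$ vertices, and $G$ is a locally finite graph containing $\Gamma:=\Lambda\cp H$ as a subgraph. The vertex $v=(z,k)$ of $\Gamma$ lies in \emph{column}~$z$ and \emph{layer}~$k$. For $u\in\Lambda$ we write $v+u:=(z+u,k)$. Subscripts denoting directions belong to $\I=\{0,1,2,3\}$ and are read modulo~$4$.

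\textbf{Evolution of the process.}
Fix an entire play on~$G$. Let $B(t)$ and $F(t)$ be the burning and the protected sets at the end of turn~$t$, with $F(0)=\varnothing$, and put $F=\bigcup_tF(t)$. No vertex of $F$ ever burns, and every neighbor of a vertex of $B(t)$ lies in $B(t+1)\cup F(t+1)$.

A token \emph{walks} along a path by following it until it first lands on a vertex of~$F$ or reaches the end of the path. By induction on~$d$,
\begin{equation}\label{eq:walk}
\text{a walk of at most $d$ steps that starts in $B(t)$ ends in $B(t+d)\cup F(t+d)$.}
\end{equation}

\textbf{Directions.}
Let $\theta_0=(0,1)$, $\theta_1=(1,0)$, $\theta_2=-\theta_0$ and $\theta_3=-\theta_1$. The four edge directions of $\Lambda$ are $u_i:=\theta_i+\theta_{i+1}$. Note that $u_{i-1}=\theta_i-\theta_{i+1}$.

\subsection{The fronts structure}
A quadruple $\rho=(r_i)_{i\in\I}$ of positive integers, called \emph{radii}, determines a \emph{box} and four \emph{fronts}:
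\begin{align*}
Q(\rho)&:=\{(z,k)\in\Gamma:\ \langle z,\theta_i\rangle\le r_i\text{ for all }i\in\I\},\\
L_i(\rho)&:=\{(r_i\theta_i+m\theta_{i+1},\,k)\in\Gamma:\ -r_{i-1}\le m<r_{i+1}\}.
\end{align*}
We call $m$ the \emph{position} of a vertex on its front. The fronts partition the lateral boundary $L(\rho)$ of the box, and the corner between sides $i$ and $i+1$ belongs to $L_{i+1}(\rho)$. All positions on a front have the same parity, so
\begin{equation}\label{eq:length}
2|L_i(\rho)|\le n(r_{i-1}+r_{i+1}+1).
\end{equation}

The \emph{ray} of $v\in L_i(\rho)$ is the sequence $v+u_i,\,v+2u_i,\dots$. Its $d$-th vertex lies in $L_i(\rho+d)$, where $\rho+d:=(r_i+d)_{i\in\I}$. The sets $L_i(\rho+d)$ are disjoint for distinct pairs $(i,d)$, so a vertex on a ray determines $i$, $d$ and~$v$. Hence
\begin{equation}\label{eq:rays}
\text{the rays of the vertices of $L(\rho)$ are pairwise disjoint and avoid $Q(\rho)$.}
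\end{equation}

\subsection{Tokens and their potential}
\begin{defn}
A \emph{configuration} $(t,\rho,X)$ consists of a time $t\ge0$, radii $r_i\ge12n^2$, and a set of vertices
\[
X\subseteq\big(B(t)\cap L(\rho)\big)\cup\big(F(t)\cap Q(\rho)\big).
\]
We picture one \emph{token} on each vertex of~$X$. A token is \emph{live} if its vertex is burning, and \emph{dead} if its vertex is protected. A live token is \emph{free} if none of the first $n$ vertices of its ray belongs to~$F$.
\end{defn}

Let $\psi_i$ be the number of free tokens on $L_i(\rho)$. Front $i$ is \emph{rich} if $\psi_i\ge10n^3$, and \emph{poor} otherwise. The \emph{weight} of front $i$ and the \emph{potential} of the configuration are
\begin{equation}\label{eq:mu}
w_i:=\max\{nr_i,\psi_i\}\qquad\text{and}\qquad\mu:=2|X|-\sum_{i\in\I}w_i.
\end{equation}
Primed symbols will refer to a second configuration $(t',\rho',X')$.

\subsection{Proof of the main theorem}
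We begin with the upper bound.

\begin{claim}\label{clm:upper}
For every $\varepsilon>0$, every finite fire in $G_q$ can be contained at rate $\frac32qh+\varepsilon$.
\end{claim}

\begin{proof}
Call $\|z\|_\infty$ the norm of the vertex $(z,k)$, and let $a$ be the largest norm in $B(0)$. Take an integer $M>a$ and put $r_i=M^{i+1}$ for $i=0,1,2,3$. The \emph{wall} consists of all vertices $(z,k)$ of $G_q$ with $z$ on the boundary of $[-r_3,r_1]\times[-r_2,r_0]$. In turn $t$, protect the wall vertices of norm $s:=a+t$. An edge changes each coordinate of $z$ by at most one. Therefore every wall vertex is protected before the fire reaches it, and the fire never crosses the wall.

It remains to count the wall vertices of norm at most~$s$. There are none if $s<M$. Otherwise, let $j\in\{0,1,2,3\}$ be maximal with $r_j\le s$. Only the sides $i\le j$ contribute, and side $i$ contributes a segment of length
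\[
\min\{r_{i-1},s\}+\min\{r_{i+1},s\}.
\]
The indices occurring in these terms are the first $2j+2$ entries of the list $3,1,0,2,1,3,2,0$. For each~$j$, at most three of these entries are $\ge j$, and every other term is at most $r_j/M\le s/M$. So the total length is at most $(3+8/M)s$. A segment of length $b$ contains at most $\frac q2b+1$ vertices of each layer. Since $s\ge M$ and $t\ge(1-a/M)s$, the number of vertices protected by turn $t$ is at most
\[
\frac{qh}2\Big(3+\frac8M\Big)s+4h\ \le\ \frac{qh}2\cdot\frac{3+16/M}{1-a/M}\,t.
\]
For large $M$ this is at most $(\frac32qh+\varepsilon)t$.
\end{proof}

The lower bound follows from the next lemma.

\begin{lem}\label{lem:technical}
Let $H$ be a connected graph on $n$ vertices, and let $G$ be a locally finite graph containing $\Lambda\cp H$. Then some fire of $48n^3$ vertices in $G$ cannot be contained at rate~$\frac32n$.
\end{lem}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
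For $G_1$ apply the lemma with $H=[h]$. For $G_2$, let $K_2$ be the edge on $\{0,1\}$. The map $(z,b)\mapsto z+(b,0)$ embeds $\Lambda\cp K_2$ in $\Z\boxtimes\Z$. Hence $G_2$ contains $\Lambda\cp H$ for the connected graph $H=K_2\cp[h]$. In both cases $n=qh$, so the lemma matches Claim~\ref{clm:upper}.
\end{proof}

To prove Lemma~\ref{lem:technical}, let all four radii of $\rho$ equal $12n^2$, and take $B(0)=L(\rho)$. Each front has $12n^3$ vertices. \emph{From now on we fix a play with this initial fire and with $|F(t)|\le\frac32nt$ for all~$t$.} Call a configuration \emph{good} if
\begin{equation}\label{eq:good}
\mu\ge3nt+48n^3.
\end{equation}
The configuration $(0,\rho,B(0))$ is good, since it has $|X|=48n^3$ and $w_i=12n^3$ for all~$i$. The induction step, proved in Section~\ref{sec:main}, is the following.

\begin{prop}\label{prop:induction}
Every good configuration $(t,\rho,X)$ has at least three rich fronts. Moreover, there is a good configuration $(t',\rho',X')$ with $r'_i\ge r_i$ for all~$i$, and $r'_i>r_i$ for at least three values of~$i$.
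\end{prop}

\begin{proof}[Deduction of Lemma~\ref{lem:technical}]
Apply the proposition repeatedly. Each application increases the sum of any two radii, so after $N$ applications some rich front has radius at least $N/2$. A rich front contains a burning vertex. Thus infinitely many vertices burn. As each $B(t)$ is finite, the fire never stops growing.
\end{proof}

\section{Fire growth}\label{sec:growth}
We describe two moves, each of which raises the potential by at least $3n$ per unit of time. In both, dead tokens stay where they are.

\subsection{Growth within layers}
\begin{prop}[Step]\label{prop:step}
Suppose that $(t,\rho,X)$ has at least three rich fronts, and that each rich front has a live token in every layer. Obtain $\rho'$ by adding one to the radius of each rich front. Then there is a configuration $(t+1,\rho',X')$ with $\mu'\ge\mu+3n$.
\end{prop}

\begin{proof}
Do the following for each rich front $i$ and each layer. Let $m_1<\dots<m_p$ be the positions of the live tokens there, where $p\ge1$. Move each of them by~$u_i$, and send a new token from the old vertex of the first one in direction $u_{i-1}$. These $p+1$ tokens arrive on $L_i(\rho+1)$ at the positions
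\[
m_1-1<m_1+1<\dots<m_p+1.
\]
The sets $L_i(\rho+1)$ are disjoint from each other and from $Q(\rho)$, so no two tokens collide. All $p+1$ tokens lie on $L_i(\rho')$, with two possible exceptions at a corner shared with a poor front.
\begin{itemize}
\item Front $i+1$ is poor and $m_p+1=r_{i+1}$. Then the last token lands on a corner of $Q(\rho')$, which belongs to $L_{i+1}(\rho')$.
\item Front $i-1$ is poor and $m_1=-r_{i-1}$. Then the new token would leave $Q(\rho')$, so we keep it at its starting vertex instead. This vertex is burning, has just been vacated, and belongs to $L_{i-1}(\rho')$.
\end{itemize}
The tokens of a poor front $j$ stay in place, on $L_j(\rho)\subseteq L_j(\rho')$. By~\eqref{eq:walk} we obtain a configuration at time $t+1$, with $n$ new tokens for each rich front.

Now compare the weights. If front $i$ was rich, each free token on $L_i(\rho')$ is either one of its $n$ new tokens, or has survived one step along its ray from $L_i(\rho)$. In the latter case the first $n+1$ vertices of that ray avoid~$F$, so the token was already free. Thus $\psi'_i\le\psi_i+n$, and therefore $w'_i\le w_i+n$. If front $j$ was poor, it has received at most $2n$ live tokens, so
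\[
\psi'_j\le\psi_j+2n<12n^3\le nr_j,
\]
and $w'_j=nr_j=w_j$. Hence each rich front contributes at least $2n-n$ to $\mu'-\mu$, and a poor front contributes zero.
\end{proof}

\subsection{Vertical growth}
\begin{prop}[Leap]\label{prop:leap}
Suppose that in $(t,\rho,X)$ some rich front $i$ has no live token in some layer~$\ell$. Then there is a configuration $(t+2n,\rho+n,X')$ with $\mu'\ge\mu+6n^2$.
\end{prop}

\begin{proof}
First let every live token, on all four fronts, walk along the first $n$ vertices of its ray. By~\eqref{eq:rays} no two tokens collide. The free tokens of each $L_j(\rho)$ arrive alive on $L_j(\rho+n)$, and the other live tokens die in $Q(\rho+n)$.

A column has $n$ vertices and $\psi_i\ge10n^3$. We can therefore choose $10n^2$ vertices of $L_i(\rho)$, in distinct columns, that carried free tokens before the move. To each chosen vertex $(z,k)$ associate the \emph{sheet}
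\[
S_z:=\{z+du_i:1\le d\le n\}\times V(H)\subseteq Q(\rho+n).
\]
By~\eqref{eq:rays}, these sheets are disjoint, and every token now in $S_z$ was a live token of column~$z$. So $S_z$ has no token in layer~$\ell$, and at most $n-1$ tokens in all. One of its $n$ columns, say $z+du_i$, is therefore empty.

Let a new token walk along the path
\[
(z,k)\ \longrightarrow\ (z+du_i,\,k)\ \longrightarrow\ (z+du_i,\,\ell)\ \longrightarrow\ (z+nu_i,\,\ell),
\]
whose first and last legs are straight and whose middle leg is a shortest path within the column (see Figure~\ref{fig:leap}). This path has length less than~$2n$. The token does not stop on the first leg, since the token that started at $(z,k)$ was free. The other two legs lie in $S_z$ and carry no tokens. Hence the new token ends on an unoccupied vertex of~$S_z$, where it is either dead, or live and on $L_i(\rho+n)$.

Doing this in every sheet gives, by~\eqref{eq:walk}, a configuration at time $t+2n$ with $|X'|=|X|+10n^2$. We have $\psi'_i\le\psi_i+10n^2$, and $\psi'_j\le\psi_j$ for $j\ne i$. Each $nr_j$ grows by~$n^2$. So $w'_i\le w_i+10n^2$, and $w'_j\le w_j+n^2$ for $j\neq i$. Altogether,
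\[
\mu'-\mu\ge20n^2-10n^2-3n^2\ge6n^2.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[black!8] (0.6,0.6) rectangle (5.4,5.4);
\draw[black!35] (0,1) grid (5,5);
\draw[very thick,dashed,->] (0,1)--(3,1)--(3,5)--(5,5);
\foreach \y in {1,2,3,4} {\draw[fill=white] (0,\y) circle (0.13);}
\fill (5,1) circle (0.15);
\foreach \x/\y in {1/2,4/3,2/4} {\node at (\x,\y) {$\blacksquare$};}
\node[left] at (-0.2,1) {$k$};
\node[left] at (-0.2,5) {$\ell$};
\node at (0,0.1) {$z$};
\node at (3,0.1) {$z+du_i$};
\node at (5.3,0.1) {$z+nu_i$};
\end{tikzpicture}
\caption{A sheet (shaded) for $H=[5]$. Four tokens start at the white circles. Three of them die (squares), and the free one survives (black disc). The new token walks along the dashed path. It is a gain even if it dies on the way.}
\label{fig:leap}
\end{figure}

\section{Proof of the main technical statement}\label{sec:main}

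\subsection{The free tokens of two fronts}
This is the only place where the player's rate is used.

\begin{prop}\label{prop:two}
A good configuration has at most one poor front.
\end{prop}

\begin{proof}
Assign to each dead token its own vertex, and to each live token that is not free the first vertex of $F$ on its ray. By~\eqref{eq:walk} and~\eqref{eq:rays}, this is an injection into $F(t+n)$. Thus at most $\frac32n(t+n)$ tokens are not free. Writing $w=\sum_iw_i$, we get from~\eqref{eq:good} that
\begin{equation}\label{eq:all}
2\sum_{i\in\I}\psi_i\ \ge\ 2|X|-3n(t+n)\ \ge\ w+48n^3-3n^2.
\end{equation}

On the other hand, any two distinct fronts satisfy
\begin{equation}\label{eq:pair}
2(\psi_i+\psi_j)\le w+2n.
\end{equation}
Indeed, \eqref{eq:length} gives $2\psi_i\le w_{i-1}+w_{i+1}+n$. For adjacent fronts, \eqref{eq:pair} is the sum of two such bounds. For opposite fronts, say $0$ and $2$, these bounds give $\psi_0+\psi_2\le w_1+w_3+n$, and we add the inequality $\psi_0+\psi_2\le w_0+w_2$.

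Subtracting~\eqref{eq:pair} from~\eqref{eq:all} shows that the remaining two fronts together carry at least $\frac12(48n^3-3n^2-2n)>20n^3$ free tokens. So they are not both poor. Since the pair was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of the induction step}
\begin{proof}[Proof of Proposition~\ref{prop:induction}]
By Proposition~\ref{prop:two}, at least three fronts are rich. If each rich front has a live token in every layer, apply Proposition~\ref{prop:step}; otherwise apply Proposition~\ref{prop:leap}. In either case no radius decreases, at least three radii increase, and $\mu'-\mu\ge3n(t'-t)$. Hence the new configuration is good.
\end{proof}

This completes the proofs of Lemma~\ref{lem:technical} and Theorem~\ref{thm:main}.

\begin{thebibliography}{9}
\bibitem{DFH}
A.~Deutch, O.~N. Feldheim and R.~Hod.
Multi-layered planar firefighting.
arXiv:2105.03759, 2021.

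\bibitem{FH}
O.~N. Feldheim and R.~Hod.
3/2 firefighters are not enough.
\emph{Discrete Applied Mathematics}, 161(1--2):301--306, 2013.
Numbering follows arXiv:1005.1694.

\bibitem{Fogarty}
P.~Fogarty.
\emph{Catching the fire on grids}.
Master's thesis, University of Vermont, 2003.

\bibitem{Hartnell}
B.~Hartnell.
Firefighter! An application of domination.
Presented at the 25th Manitoba Conference on Combinatorial Mathematics and Computing, Winnipeg, 1995.

\bibitem{Messinger}
M.~E. Messinger.
Average firefighting on infinite grids.
\emph{Australasian Journal of Combinatorics}, 41:15--28, 2008.

\bibitem{NR}
K.~L. Ng and P.~Raff.
Fractional firefighting in the two dimensional grid.
DIMACS Technical Report 2005-23, 2005.
\end{thebibliography}

\end{document}
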